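\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\parskip\medskipamount
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pp}{{\perp\perp}}

\begin{document}
\title{Weyl distances and incidence conditions in polar spaces:\\ a short proof via two-point stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

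\begin{abstract}
De Schepper and Van Maldeghem determined the automorphism groups of the bipartite graphs obtained from two types of singular subspaces of a polar space of rank at least $3$ by prescribing a Weyl distance or an intersection condition. We give a short proof that treats all these graphs together. Their classification of round-up quadruples is replaced by one argument with galleries and one with root elations. Their restriction on the parameters is not needed, and we add a family of exceptions that is missing from their theorem on incidence graphs. As in the original proof, finite polar spaces are handled by a theorem of Liebeck, Praeger and Saxl.
\end{abstract}

\section{Introduction}

Let $\Delta$ be a polar space of rank $n\geq3$ with building $\Delta^b$, and write $\Omega_t$ for the set of its singular subspaces of type $t$. Several authors have shown that a permutation of $\Omega_t$ comes from an automorphism of $\Delta^b$ as soon as it preserves one natural relation. For adjacency in a Grassmann graph this goes back to Chow \cite{Chow}; see Pankov \cite{Pan} for all types. Pankov, Pra\.zmowski and \.Zynel \cite{PPZ} treated the relation of meeting in a hyperplane, Kasikova and Van Maldeghem \cite{KVM} treated opposition, and Liu, Pankov and Wang \cite{LPW} two further Weyl distances. De Schepper and Van Maldeghem \cite{DSVM} then dealt with general Weyl distances and intersection conditions between two types $i$ and $j$, having done the same for projective spaces in \cite{proj}. They left one range of parameters open. De Schepper and Pasini \cite{DSP} settled the part of this range in which related subspaces span a maximal singular subspace.

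The proof in \cite{DSVM} constructs common neighbours of two subspaces in arbitrary position, subject to a list of avoidance conditions. It uses them to classify the round-up quadruples of each graph, and then separates the resulting types of quadruples case by case. We only examine round-up sets through two \emph{collinear} vertices of the Grassmann graph, and the argument does not depend on the parameters. It shows that the images of Grassmann lines under the automorphisms of the graph lie in ``blocks'', each determined by any two of its members. A block is therefore invariant under the stabiliser of any two of its members, and root elations do most of the remaining work.

We obtain both main theorems of \cite{DSVM}, without the restriction on the parameters and with one necessary correction (Remark~\ref{compare}). No result of \cite{DSVM} is used. What we simplify is the case of infinite polar spaces, which occupies the whole proof in \cite{DSVM}. For finite polar spaces we follow \cite[Remark 3.12]{DSVM} and appeal to Liebeck, Praeger and Saxl \cite{LPS}, and hence to the classification of finite simple groups.

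Several ingredients are borrowed. Round-up sets are a variant of the round-up triples of \cite{KVM} and the quadruples of \cite{proj,DSVM}. Galleries were used for the analogous problem on chambers by Abramenko and Van Maldeghem \cite{AVM}. The doubling argument in Proposition~\ref{blocks} is familiar from the study of almost invariant sets, see \cite{BPP}. In Proposition~\ref{key}, Step~1 is close to the properties (RU1) and (RU2) of \cite{KVM,DSVM}, and Step~3 is the usual clique argument, compare \cite{PPZ}. Lemma~\ref{veblen} is known \cite{Sch,CCGP}.

\section{Preliminaries}

\subsection{Polar spaces and related notions}

Polar spaces are as in \cite[Chapter 7]{Tits}; they need not be embeddable. Dimensions are projective, and the codimension of $S$ in $U$ is $\dim U-\dim S$.

\textbf{Perpendicularity} $-$ We write $x\perp y$, and call the points $x,y$ \emph{perpendicular}, if they are equal or on a common line. For singular subspaces $U,V$ we have $U^\pp=U$, and we put $U^V=\gen{U,V\cap U^\perp}$. If $\dim U=\dim V$, then $U$ and $V$ are \emph{opposite} when $V\cap U^\perp=\emptyset$. The singular subspaces through $S$ form a polar space $\Res(S)$ of rank $n-1-\dim S$.

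\textbf{Types} $-$ Maximal singular subspaces are called \emph{generators}, and $\Delta$ is \emph{hyperbolic} if each $(n-2)$-space lies in just two generators. The type of a singular subspace is its dimension, except that the generators of a hyperbolic polar space have two types, $(n-1)'$ and $(n-1)''$. We write $|t|$ for the dimension belonging to the type $t$. The vertices of $\Delta^b$ are the nonempty singular subspaces, except that in the hyperbolic case an $(n-2)$-space is viewed as a flag of two generators.

We use two consequences of the classification of polar spaces \cite[Chapters 8 and 9]{Tits}. If $\Delta$ is infinite, then every panel of $\Delta^b$ lies in infinitely many chambers. If the residues of rank $2$ of $\Delta$ are dual to symplectic quadrangles, then $\Delta$ is \emph{parabolic}, that is, a quadric $x_0^2+x_{-1}x_1+\dots+x_{-n}x_n=0$.

\subsection{The building and its automorphisms}

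The facts in this subsection can be found in \cite{AB,Tits}. Let $W$ be the Weyl group, with generators $s_t$ and Bruhat order $\leq$, and let $\delta$ be the Weyl distance. If $\cR$ is the set of chambers containing a given flag and $c$ is a chamber, then the chamber $p\in\cR$ nearest to $c$, called the \emph{gate}, satisfies $\delta(c,e)=\delta(c,p)\delta(p,e)$ for all $e\in\cR$, and the lengths add.

\textbf{Automorphisms} $-$ Let $G$ be the group of type-preserving automorphisms of $\Delta^b$. It is transitive on the pairs of chambers at any given Weyl distance. The vertex stabilisers $G_X$ are pairwise distinct maximal subgroups. Any two vertices $I,J$ lie in an apartment, from which one reads off that the $G$-orbit of $(I,J)$ is determined by the types of $I$, $J$, $I\cap J$ and $I^J$.

Only in the hyperbolic case can an automorphism permute types. A \emph{duality} interchanges the two types of generators. If $n=4$, a \emph{triality} permutes $0,3',3''$ cyclically, and for $t\in\{3',3''\}$ a \emph{$t$-duality} fixes $t$ and interchanges the other two of these types.

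\textbf{Root elations} $-$ The building $\Delta^b$ is Moufang. So each half-apartment $\alpha$ has a root group $U_\alpha\leq G$, which fixes every vertex incident with an interior simplex of $\alpha$, and is transitive on the chambers outside $\alpha$ through any given panel of its wall.

\begin{lemma}\label{elation}
Let $p\neq q$ be perpendicular points, and let $x$ be a point with $x\perp q$ and $x\not\perp p$. Some $u\in G$ fixes every singular subspace through $p$ or $q$, fixes every point of $p^\perp\cap q^\perp$, and maps $x$ to another point of the line $xq$.
\end{lemma}
\begin{proof}
Take an apartment containing $p,q,x$ and let $\alpha$ be its half centred at the line $pq$. Then $p$, $q$ and $pq$ are interior, and the wall separates $x$ from $q$ on $xq$. Any $u\in U_\alpha$ that moves $x$ will do, since a point $y\in p^\perp\cap q^\perp$ off $pq$ is the intersection of the fixed lines $yp$ and $yq$.
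\end{proof}

\textbf{Generic chambers} $-$ The Demazure product $*$ is the associative product on $W$ with $s*w=\max\{w,sw\}$ and $w*s=\max\{w,ws\}$ for all generators $s$. It is monotone in both arguments.

\begin{lemma}\label{generic}
In a building whose panels lie in infinitely many chambers, let $d,e_1,\dots,e_m$ be chambers and $z\in W$. There is a chamber $c$ with $\delta(c,e_a)=z*\delta(d,e_a)$ for all $a$. In particular, in the spherical case some chamber is opposite all $e_a$.
\end{lemma}
\begin{proof}
By induction on the length we may assume that $z$ is a generator $s$. Among the chambers $s$-adjacent to $d$, choose one that is the gate of none of the $e_a$.
\end{proof}

\section{Statements of the results}

\begin{defi}\label{graphs}
Let $i,j$ be types of $\Delta^b$. The following bipartite graphs have classes $\Omega_i$ and $\Omega_j$ (two copies if $i=j$). Vertices $I\in\Omega_i$ and $J\in\Omega_j$ are adjacent
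\begin{itemize}
\item in the \emph{Weyl graph} $\Gamma_{i,j;k,\ell}$ if $I\cap J$ has type $k$ and $I^J$ has type $\ell$;
\item in the \emph{incidence graph} $\Gamma_{i,j;k}$ if $I\cap J$ has type $k$;
\item in the \emph{incidence graph} $\Gamma_{i,j;\geq k}$ if $\dim(I\cap J)\geq|k|$.
\end{itemize}
Such a graph $\Gamma$ is \emph{trivial} if it or its bipartite complement is empty or a matching. We write $\Aut_c(\Gamma)$ for the group of automorphisms that preserve both classes.
\end{defi}

\begin{ex}\label{parabolic}
Let $\Delta$ be parabolic, so a hyperplane section of a hyperbolic quadric $\Delta'$ of rank $n+1$. Intersecting with the hyperplane is a bijection from either family of generators of $\Delta'$ to $\Omega_{n-1}$. Fix $0\leq k\leq n-2$, and choose types $m_1,m_2$ of generators of $\Delta'$ whose members meet in dimensions congruent to $k+1$ modulo $2$. If $I',J'$ of these types correspond to $I,J$, then $\dim(I'\cap J')-\dim(I\cap J)\in\{0,1\}$. So $\dim(I\cap J)\geq k$ if and only if $\dim(I'\cap J')\geq k+1$, and
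\[\Gamma_{n-1,n-1;\geq k}(\Delta)\cong\Gamma_{m_1,m_2;\geq k+1}(\Delta').\]
For $k=0$ the bipartite complement is $\Gamma_{n-1,n-1;-1}=\Gamma_{n-1,n-1;-1,n-1}$. Two generators of $\Delta'$ that meet in codimension $2$ correspond to generators of $\Delta$ that meet in codimension $1$ or $2$, and both occur. Hence $\Delta'$ provides graph automorphisms that do not come from $\Delta^b$.
\end{ex}

\begin{ex}\label{symplectic}
Let $\Delta$ be symplectic, with point set $\PG(2n-1,\mathbb K)$. Replace each point $p$ of one class of $\Gamma_{0,0;-1,0}$ by the hyperplane $p^\perp$. The result is the non-incidence graph of points and hyperplanes, so $\Aut_c(\Gamma_{0,0;-1,0})$ is the collineation group of $\PG(2n-1,\mathbb K)$.
\end{ex}

\begin{main}\label{main1}
Let $\Gamma=\Gamma_{i,j;k,\ell}$ be nontrivial.
\begin{enumerate}
\item[$(i)$] If $\Delta$ is parabolic, $i=j=n-1$ and $k=-1$, then $\Aut_c(\Gamma)$ is the group of automorphisms of the building of $\Delta'$ that fix the types $m_1$ and $m_2$ (Example~\ref{parabolic}).
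\item[$(ii)$] If $\Delta$ is symplectic, $i=j=\ell=0$ and $k=-1$, then $\Aut_c(\Gamma)$ is the collineation group of the ambient projective space (Example~\ref{symplectic}).
\item[$(iii)$] Otherwise $\Aut_c(\Gamma)$ is induced by automorphisms of $\Delta^b$. It consists of $G$ together with, if $\Delta$ is hyperbolic,
\begin{enumerate}
\item the dualities, if $|\ell|<n-1$;
\item the $t$-dualities, if $n=4$ and either $t\in\{i,j\}\subseteq\{1,t\}$, or $i=j=1$ and $(k,\ell)\in\{(0,2),(-1,2),(-1,1),(-1,t)\}$;
\item the trialities, if $n=4$, $i=j=1$ and $(k,\ell)\in\{(0,2),(-1,2),(-1,1)\}$.
\end{enumerate}
\end{enumerate}
The index of $\Aut_c(\Gamma)$ in $\Aut(\Gamma)$ is $2$ if $i=j$ or if an automorphism of $\Delta^b$ interchanges $i$ and $j$, and it is $1$ otherwise.
\end{main}

\begin{main}\label{main2}
Let $\Gamma\in\{\Gamma_{i,j;k},\Gamma_{i,j;\geq k}\}$ be nontrivial.
\begin{enumerate}
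\item[$(i)$] If $\Delta$ is parabolic and $\Gamma$ is $\Gamma_{n-1,n-1;\geq k}$ or $\Gamma_{n-1,n-1;-1}$, then $\Aut_c(\Gamma)$ is as in Main Theorem~\ref{main1}$(i)$.
\item[$(ii)$] Otherwise $\Aut_c(\Gamma)$ is induced by automorphisms of $\Delta^b$. It consists of $G$ together with, if $\Delta$ is hyperbolic,
\begin{enumerate}
\item the dualities, if $|i|,|j|<n-1$;
\item the $t$-dualities, if $n=4$ and $t\in\{i,j\}\subseteq\{1,t\}$.
\end{enumerate}
\end{enumerate}
The index of $\Aut_c(\Gamma)$ in $\Aut(\Gamma)$ is as in Main Theorem~\ref{main1}.
\end{main}

\begin{rem}\label{compare}
These are Main Theorems 3.5 and 3.7 of \cite{DSVM}, with three differences.
\begin{itemize}
\item There it is assumed that $|\ell|=n-1$ occurs only if $|i|=|j|=n-1$.
\item There the graphs $\Gamma_{n-1,n-1;\geq k}$ of a parabolic polar space are not listed as exceptions. Example~\ref{parabolic} shows that they must be.
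\item There the extension of index $2$ is written $\Aut_c(\Gamma)\times2$. It is a direct product if $i=j$, adjacency is symmetric and $\Gamma$ is not exceptional, since the exchange of the two copies is then central. It is not direct in general.
\end{itemize}
\end{rem}

\section{Sketch of the proof}

From now on $\Gamma$ is a nontrivial graph from Definition~\ref{graphs}, $\N(X)$ is the neighbourhood of a vertex $X$, and $H=\Aut_c(\Gamma)$. Thus $G\leq H$, and this is all that Sections~\ref{sgrass} to~\ref{sshape} use about the adjacency relation.

It suffices to show that $H$ preserves the Grassmann graph on one class (Section~\ref{sgrass}). In Section~\ref{sblocks} we construct an $H$-invariant family of blocks, such that two vertices lie in at most one block and every Grassmann line lies in a block. In Section~\ref{sshape} we determine the shape of a block that contains no Grassmann line, and deduce that $H$ can fail to preserve the Grassmann graph only for points and generators. These two cases produce the exceptions (Section~\ref{send}).

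\section{Grassmann graphs}\label{sgrass}

For a flag $F$, let $\Omega_t(F)$ be the set of vertices of type $t$ incident with $F$. A \emph{Grassmann line} is a set $L=\Omega_t(P)$, where $P$ is a panel of cotype $t$. The \emph{flag of $L$} consists of the (at most three) vertices of $P$ whose types are joined to $t$ in the diagram; it already determines $L$. For $|t|<n-1$, the members of $L$ are the $t$-spaces between a $(t-1)$-space and a singular $(t+1)$-space. For $|t|=n-1$, they are the generators of type $t$ through an $(n-2)$-space, or through an $(n-3)$-space if $\Delta$ is hyperbolic.

Two distinct members of a Grassmann line are \emph{collinear}, and this relation defines the \emph{Grassmann graph} $\Gr_t$. The group $G$ is transitive on ordered collinear pairs. By the gate property, for every vertex $X$ the pairs $(X,J)$ with $J\in L$ lie in one $G$-orbit, apart from at most one $J$, which is nearer to $X$. In particular, a vertex collinear with two members of $L$ is collinear with or equal to each member.

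\begin{fact}[{\cite{Chow}, \cite[Section 4.6]{Pan}}]\label{chow}
Every automorphism of $\Gr_t$ is induced by an automorphism of $\Delta^b$, unless $\Delta$ is hyperbolic of rank $3$ and $|t|=2$.
\end{fact}

\begin{lemma}\label{types}
Suppose $\Delta$ is not hyperbolic of rank $3$. If $i\neq j$ and $\Gr_i\cong\Gr_j$, then an automorphism of $\Delta^b$ interchanges $i$ and $j$.
\end{lemma}
\begin{proof}
We compare well-known invariants. Two vertices of $\Gr_t$ at distance $2$ can have a unique common neighbour precisely when $0<|t|<n-1$, and then $\Gr_t$ has diameter $t+2$. So $|i|,|j|\in\{0,n-1\}$. In $\Gr_0$ every vertex has a neighbour in every maximal clique. For $|t|=n-1$ this holds only if $\Delta$ is hyperbolic of rank $4$. Hence $\Delta$ is a hyperbolic quadric, and a duality or a $t$-duality interchanges $i$ and $j$.
\end{proof}

\begin{lemma}\label{move}
Let $F$ be a nonempty flag and $J\in\Omega_j\setminus\Omega_j(F)$. Under the subgroup of $G$ fixing every vertex incident with $F$, the orbit of $J$ contains all but one member of a Grassmann line through $J$.
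\end{lemma}
\begin{proof}
Choose chambers $c\supseteq F$ and $e\ni J$ at minimal distance, and an apartment containing them. Let $\alpha$ be the half containing $c$ that is bounded by the last wall crossed by a minimal gallery from $c$ to $e$. By minimality, the last panel crossed has cotype $j$. Also, $F$ is not in the wall, for otherwise the mirror image of $c$ would be nearer to $e$. So $F$ is interior to $\alpha$, and $U_\alpha$ acts as required.
\end{proof}

\begin{lemma}\label{extend}
Every vertex of $\Gamma$ has at least two neighbours and two non-neighbours in the other class, and $\Gamma$ is connected. If $\rho\in H$ agrees on one class with an automorphism $\theta$ of $\Delta^b$, then it agrees with $\theta$ on both.
\end{lemma}
\begin{proof}
The set $\N(X)$ is a nonempty proper subset of its class, so its stabiliser in $G$ is the maximal subgroup $G_X$. If $\N(X)$ or its complement were a single vertex $Y$, then $G_X=G_Y$, so $X=Y$ and $\Gamma$ would be trivial. Since $G$ is primitive on each class, $\Gamma$ is connected. If $\rho=\theta$ on $\Omega_j$, then $\theta\N(I)=\N(\rho I)$ for $I\in\Omega_i$. As $\theta$ normalises $G$, taking stabilisers gives $G_{\theta I}=G_{\rho I}$. Hence $\theta I=\rho I$.
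\end{proof}

\section{Round-up sets and blocks}\label{sblocks}

In this section $\Delta$ is infinite. We work in the class $\Omega_j$; everything applies equally to $\Omega_i$.

\begin{defi}
A set $P\subseteq\Omega_j$ is a \emph{round-up set} if, for every vertex $X$ of $\Gamma$ (of either class), all but at most one of the pairs $(X,J)$ with $J\in P$ lie in a single $H$-orbit.
\end{defi}

The group $H$ permutes the round-up sets. Grassmann lines are round-up sets, and $\Omega_j$ is not, by Lemma~\ref{extend}. Fix a Grassmann line $L\subseteq\Omega_j$ with flag $F$.

\begin{lemma}\label{descent}
Let $F'\subseteq F$ be such that $\Omega_j(F')$ is not a round-up set. There is a vertex $v\in F\setminus F'$ with the following property: a round-up set containing two members of $L$ contains at most one vertex incident with $F'$ but not with $v$.
\end{lemma}
\begin{proof}
Let $\cR$ be the building formed by the chambers containing $F'$, let $W'$ be its Weyl group and $w_0$ the longest element of $W'$. Put $s=s_j$, and let $W''$ be generated by the other generators of $W'$.

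Let $X$ be a vertex showing that $\Omega_j(F')$ is not a round-up set, and let $p\in\cR$ be the gate of a chamber containing $X$. For $J\in e\in\cR$, the $H$-orbit of $(X,J)$ depends only on the coset $\delta(p,e)W''$. Call it $\varphi(\delta(p,e)W'')$. The stabiliser of $F'$ in $G$ is transitive on $\cR$. So \emph{every} $p\in\cR$ arises in this way from some vertex $X$, with the same function $\varphi$.

The coset $W''$ accounts for a single $J$. Hence there is a coset $K\neq W''$ with $\varphi(K)\neq\varphi(w_0W'')$, and we take $K$ maximal in the Bruhat order. The shortest element of $K$ ends in $s$. Let $z$ be a longest element of $K$ with $zs<z$. Since $z\neq w_0$, some generator $r$ of $W'$ satisfies $zr>z$. Then $r\neq s$, so $zr\in K$, and the choice of $z$ gives $zrs>zr$. Thus $zrsW''$ lies strictly above $K$. Moreover $rs\neq sr$, because $zsr$ is not longer than $z$. So $F\setminus F'$ contains a vertex $v$ of the type of $r$.

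Suppose a round-up set contains distinct $J_1,J_2\in L$ and distinct $J_3,J_4$ incident with $F'$ but not with $v$. Choose $s$-adjacent chambers $e_1\ni J_1$ and $e_2\ni J_2$ containing $F$. For $a=3,4$, let $e_a\in\cR$ be the chamber containing $J_a$ nearest to $e_1$. A reduced word for $\delta(e_1,e_a)$ ends in $s$, and it contains $r$ since $v\notin e_a$. So $\delta(e_1,e_a)\geq rs$. Lemma~\ref{generic}, with $d=e_1$, gives $p\in\cR$ such that
\[\delta(p,e_1)=z,\qquad \delta(p,e_2)=z*s=z,\qquad \delta(p,e_a)\geq z*r*s=zrs\quad(a=3,4).\]
For the corresponding vertex $X$, the pairs $(X,J_1)$ and $(X,J_2)$ lie in $\varphi(K)$. By the maximality of $K$, the pairs $(X,J_3)$ and $(X,J_4)$ lie in $\varphi(w_0W'')$. This is a contradiction.
\end{proof}

Apply the lemma repeatedly, starting from $F'=\emptyset$ and adding $v$ to $F'$ each time. After at most three steps we reach a nonempty flag $F_0\subseteq F$ for which $Z=\Omega_j(F_0)$ is a round-up set, and
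\begin{equation}\label{three}
|P\setminus Z|\leq3\quad\text{for every round-up set $P$ containing two members of $L$.}
\end{equation}
The images of $Z$ under $H$ are called \emph{blocks}, and its images under $G$ \emph{standard} blocks. Let $R$ be the $H$-orbit containing the collinear pairs of $\Omega_j$.

\begin{prop}\label{blocks}
Two distinct vertices lie in a common block if and only if they form a pair in $R$, and this block is then unique. A block containing a collinear pair is standard.
\end{prop}
\begin{proof}
Let $A\in Z$ and take $X=A$ in the definition of a round-up set. The pair $(A,A)$ is the exception, so all pairs $(A,B)$ with $B\in Z\setminus\{A\}$ lie in one $H$-orbit. Some of them are collinear, so this orbit is $R$. This proves the first equivalence. For the rest it suffices, after moving a pair into $L$ by $H$ or by $G$, to show that a block $T=\rho Z$ containing two members of $L$ equals $Z$.

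By (\ref{three}) we have $|T\setminus Z|\leq3$. So $\rho^{-1}Z$ contains all but three members of $Z$, and hence two members of the infinite set $L$. Applying (\ref{three}) to $\rho^{-1}Z$ gives $|Z\setminus T|\leq3$. We may therefore choose $T$ so that the symmetric difference $Y=T\mathbin{\triangle}Z$ is as large as possible.

The stabiliser of $F_0$ in $G$ is transitive on $Z$, and its other orbits on $\Omega_j$ are infinite by Lemma~\ref{move}. A group without finite orbits can move any finite set off itself (Neumann's lemma \cite{Neu}). So some $g\in G$ satisfies $gZ=Z$ and $gY\cap Y=\emptyset$. Then $gT\mathbin{\triangle}T=gY\cup Y$. The block $\rho^{-1}gT$ thus differs from $Z$ in $2|Y|$ elements, and in particular it contains two members of $L$. By maximality, $Y=\emptyset$.
\end{proof}

\section{Blocks without collinear pairs}\label{sshape}

By Proposition~\ref{blocks}, every non-standard block satisfies the hypothesis of the next lemma.

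\begin{lemma}\label{shape}
Let $T\subseteq\Omega_j$ have at least three members, no two of them collinear. Suppose $G_A\cap G_B$ stabilises $T$ for all distinct $A,B\in T$. Then the members of $T$ pairwise meet in one subspace $S$, and in $\Res(S)$ they are pairwise opposite points or pairwise opposite lines.
\end{lemma}
\begin{proof}
Let $A,B,C\in T$ be distinct. No element of $G_A\cap G_B$ maps $C$ to a vertex collinear with $C$. So by Lemma~\ref{move} every point of $A\cap B$ lies in $C$, and all pairwise intersections equal one subspace $S$. We shall use the following case of Lemma~\ref{elation}.
\begin{itemize}
\item[$(*)$] If $q\in C^\perp\setminus C$ and $p\in q^\perp\setminus C^\perp$, then the elation $u$ given by $p$, $q$ and a point $x\in C\setminus p^\perp$ maps $C$ to another hyperplane of $\gen{C,q}$. So $uC$ is collinear with $C$.
\end{itemize}

\emph{Claim 1: no point $q\in A\setminus S$ is perpendicular to both $B$ and $C$.} Suppose $q$ is such a point. As $B$ and $C$ are not collinear, $C\not\subseteq\gen{B,q}$. So some point $p\in\gen{B,q}^\perp$ is not perpendicular to $C$. The elation in $(*)$ fixes $A$ and $B$, a contradiction.

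\emph{Claim 2: $S$ has codimension at most $2$ in $A$.} Suppose not, and take $q\in A\setminus S$. By Claim 1 we may assume that some $x\in C$ is not perpendicular to $q$. There is a point $p\in B\setminus S$ perpendicular to $q$ and $x$. Lemma~\ref{elation}, with $p$ and $q$ interchanged, gives $u\in G_A\cap G_B$ moving $x$ along $xp$, hence out of $C$. So $uC\in T\setminus\{C\}$ and $uC\cap C=S$. But $u$ fixes $C\cap p^\perp\cap q^\perp$ pointwise, and this subspace has codimension at most $2$ in $C$.

\emph{Claim 3: $A$ and $B$ are opposite in $\Res(S)$.} In codimension $1$ this holds because they are not collinear. Let the codimension be $2$, and suppose $q\in A\setminus S$ is perpendicular to $B$. Then also some $q'\in B\setminus S$ is perpendicular to $A$. As $\gen{B,q}$ has larger dimension than $C$, it contains a point $p\notin S$ perpendicular to $C$. By Claim 1, $q$ is not perpendicular to $C$. If $p\notin C$, then $(*)$, with $p$ and $q$ interchanged, gives a contradiction. So $p\in C$. In the same way, $\gen{A,q'}$ contains a point $p'\in C\setminus S$. Now $p$ is perpendicular to $B$, hence not to $A$ (Claim 1), whereas $p'$ is perpendicular to $A$. So $C=\gen{S,p,p'}$. But $q\perp p$ and $q\perp p'$, so $q$ is perpendicular to $C$ after all.
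\end{proof}

For finite $\Delta$ we need the following part of the classification of inclusions between primitive permutation groups. Here $G_0$ denotes the socle of $G$, a simple classical group.

\begin{fact}[\cite{LPS}]\label{lps}
Let $\Delta$ be finite and not hyperbolic of rank $3$, and let $j\neq0$. A permutation group on $\Omega_j$ containing $G_0$ either contains the alternating group, or normalises $G_0$, or else $\Delta$ is parabolic, $j=n-1$, and it normalises the group $\mathrm{P}\Omega^+_{2n+2}(q)$ acting as in Example~\ref{parabolic}.
\end{fact}

A permutation of vertices that normalises $G_0$ is induced by an automorphism of $\Delta^b$. Indeed, it permutes the parabolic subgroups, which are the overgroups of the Sylow normalisers in the defining characteristic, and a vertex is determined by its stabiliser.

\begin{prop}\label{key}
Let $j\neq0$, and suppose $\Delta$ is not hyperbolic of rank $3$. Then $H$ preserves $\Gr_j$, or else $\Delta$ is not hyperbolic, $j=n-1$, and $H$ preserves the relation of having distance at most $2$ in $\Gr_j$.
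\end{prop}
\begin{proof}
Let $\Delta$ be finite. If $H$ induced at least the alternating group on $\Omega_j$, then every subset of size $m=|\N(I)|$ would be a neighbourhood, and $G$ would be transitive on these subsets. As $2\leq m\leq|\Omega_j|-2$, it would be transitive on unordered pairs \cite{LW}, which it is not. The other two cases of Fact~\ref{lps} give the assertion, by the preceding paragraph and Example~\ref{parabolic}.

Now let $\Delta$ be infinite. If $|j|=n-1$, then $F$ is a single vertex and $Z=L$. By Proposition~\ref{blocks} and Lemma~\ref{shape}, all pairs in $R$ meet in codimension at most $2$. In the hyperbolic case this means that they are collinear. Otherwise $R$ consists of the pairs at distance $1$, or of those at distance $1$ or $2$.

So let $0<|j|<n-1$. Two members of a standard block are incident with a common vertex of $F_0$ (up to $G$), so they meet in a hyperplane or are perpendicular.

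\emph{Step 1: no block $T$ consists of opposite lines of a residue $\Res(S)$.} Suppose otherwise and work in $\Res(S)$, which has rank at least $3$. Call a line $J$ \emph{special} to a line $A$ if it contains a point of $A^\perp\setminus A$ but is not perpendicular to $A$. Such lines are disjoint, and neither opposite nor perpendicular. So they lie in no common block and $(J,A)\notin R$. Opposite lines do form a pair in $R$. As $T$ is a round-up set,
\begin{equation}\label{two}
\text{no line is special to two members of $T$ and opposite two others.}
\end{equation}

Fix distinct $A,B\in T$ and a point $z\in A^\perp\cap B^\perp$; it lies on no member of $T$. Suppose $z$ is perpendicular to neither of two members $C,D$. On each of $A,B,C,D$ choose a point perpendicular to $z$. By Lemma~\ref{generic}, applied in the residue of $z$, some line through $z$ is perpendicular to none of these four points. It is special to $A,B$ and opposite $C,D$, against (\ref{two}). So $z$ is perpendicular to all members of $T$ but at most one.

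We can therefore choose $z,z'\in A^\perp\cap B^\perp$ with $z\not\perp z'$, and distinct $C,D\in T\setminus\{A,B\}$ perpendicular to both. Take $a\in A$, and let $c\in C$ and $d\in D$ be the points perpendicular to $a$. Take $b\in B$ perpendicular to none of $a,c,d$. Let $x$ be a third point of the line $az$, and let $y$ be the point of $bz'$ perpendicular to $x$. As $x$ is perpendicular to neither $b$ nor $z'$, we have $y\neq b,z'$. Hence $y$ is perpendicular to none of $a,c,d$. So the line $xy$ is special to $A$ and $B$. It is opposite $C$ and $D$, because $c$ and $d$ are their only points perpendicular to $x$. This contradicts (\ref{two}).

\emph{Step 2: any two members of $Z$ meet in a hyperplane.} If not, then $F_0$ contains neither the $(j-1)$-space nor the $(j+1)$-space defining $L$. So $\Delta$ is hyperbolic, $j=n-3$, and $Z$ consists of the $j$-spaces of a generator $M$. Let $M'$ be a generator meeting $M$ in a hyperplane $U$, and let $J$ be a $j$-space of $M'$ not in $U$. The hyperplanes of $U$ through $J\cap U$ are collinear with $J$. Every other hyperplane of $U$ spans $M'$ with $J$. It lies in no standard block with $J$, since $M'$ and $M$ have different types, and in no other block by Lemma~\ref{shape}. Both kinds of hyperplanes are infinite in number, so $Z$ is not a round-up set, a contradiction.

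\emph{Step 3: every pair in $R$ is collinear.} By Steps 1 and 2, all pairs in $R$ meet in a hyperplane. Suppose some pair $(A,B)\in R$ is not collinear. Then $R$ consists of all pairs meeting in a hyperplane. Since $A$ and $B$ are not perpendicular, their common $R$-neighbours contain $A\cap B$, so they form an $R$-clique. For collinear $A,B$ this fails: take a $j$-space in $\gen{A,B}$ not containing $A\cap B$, and one through $A\cap B$ not in $\gen{A,B}$. But $H$ is transitive on $R$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{send}

Suppose $\Delta$ is hyperbolic of rank $3$ and $2\in\{|i|,|j|\}$. Then $\Delta^b$ is a projective $3$-space, and $\Gamma$ or its bipartite complement is the incidence graph between two of the sets of points, lines and planes. All automorphisms of these graphs are collineations or dualities, and the theorems hold. We exclude this case from now on.

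\subsection{The exceptions}

If $H$ preserves the Grassmann graph on one class, then $H$ is induced by automorphisms of $\Delta^b$, by Fact~\ref{chow} and Lemma~\ref{extend}. Assume that it preserves neither. We show that $\Gamma$ is one of the graphs of Examples~\ref{parabolic} and~\ref{symplectic}.

\begin{lemma}\label{veblen}
Let $\Sigma$ be a polar space of rank at least $2$. Suppose that each set $\{x,y\}^\pp$, $x\neq y$, has at least three points, is determined by any two of them, and meets $p^\perp$ for every point $p$. Then $\Sigma$ is symplectic.
\end{lemma}
\begin{proof}
The sets $xy:=\{x,y\}^\pp$ are the lines of a linear space in which each $p^\perp$ is a hyperplane. We check Veblen's axiom. Let $a\notin bc$, and let $d\in ab$ and $e\in ac$ be distinct. Choose $p\in\{b,c\}^\perp\setminus a^\perp$ and $m\in de\cap p^\perp$. For any other $p'\in\{b,c\}^\perp$, the line $pp'$ contains a point $p''\perp a$. Then $p''$ is perpendicular to $a,b,c$, hence to $d,e$ and $m$. So $m$ is perpendicular to $p$ and $p''\neq p$, hence to $p'$. Thus $m\in bc$. So the linear space is a projective space, of dimension at least $3$, and $p\mapsto p^\perp$ is a polarity with $p\in p^\perp$ for all $p$.
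\end{proof}

By Proposition~\ref{key}, each of $i,j$ is $0$ or $n-1$, and the latter only if $\Delta$ is not hyperbolic. If $i\neq j$, then $\Gamma$ or its bipartite complement is the incidence graph of points and generators. This graph determines collinearity of points, contrary to our assumption. So $i=j$.

\textbf{Points} $-$ For $i=j=0$ there are two nontrivial graphs. In the first, adjacent means collinear. Here two distinct points $x,y$ of one class are collinear if and only if, for some $z$ in that class, exactly one vertex is adjacent to $x$ and $y$ but not to $z$. Indeed, for collinear $x,y$ any third point of their line serves as $z$. For $x\not\perp y$, the vertices in question are the points $p\in\{x,y\}^\perp$ with $p=z$ or $p\not\perp z$. There are none or at least two of these, since $\{x,y\}^\perp$ is a polar space of rank at least $2$. So $H$ preserves $\Gr_0$, again contrary to our assumption.

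Hence $\Gamma=\Gamma_{0,0;-1,0}$, and $H$ permutes the sets $p^\perp$ in a class, and so also the sets $\{x,y\}^\pp$. As $H$ does not preserve collinearity, it is $2$-transitive. So every $\{x,y\}^\pp$ is the image of a line of $\Delta$. By Lemma~\ref{veblen}, $\Delta$ is symplectic.

\textbf{Generators} $-$ Let $i=j=n-1$. The distance in $\Gr_{n-1}$ is $d(A,B)=n-1-\dim(A\cap B)$. By Proposition~\ref{key}, $H$ preserves the relation $d\leq2$ and is transitive on the pairs at distance $1$ or $2$. A \emph{quad} is the set $Q$ of generators through an $(n-3)$-space $S$. It is a thick generalised quadrangle, dual to $\Res(S)$, and in this paragraph and the next two $\perp$ means collinear or equal within $Q$. Every generator $D$ has a gate $D'\in Q$, with $d(D,Y)=d(D,D')+d(D',Y)$ for all $Y\in Q$. The same holds for Grassmann lines.

Write $\N_r(A,\dots)$ for the set of generators within distance $r$ of each of $A,\dots$. For $A,B,C\in Q$ with $A\neq B$, the gate property gives
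\[\N_2(A,B,C)=Q\ \cup\bigcup_{X\in\{A,B,C\}^\perp}\N_1(X).\]
Call the triple $(A,B,C)$ \emph{simple} if $\N_2(A,B,C)$ has diameter greater than $2$ but is the union of two sets of diameter at most $2$. This notion is $H$-invariant. The triple is simple if $\{A,B,C\}^\perp$ is a single point, and it is not if that set is empty. Nor is it simple if that set contains non-collinear $X,X'$. For then take $Y\in Q$ collinear with neither, and $D\in\N_1(X)\setminus Q$. As $d(D,X')=3$, a line through $X'$ leaving $Q$ contains some $D''\neq X'$ with $d(D,D'')\geq3$. Now $Y,D,D''$ have pairwise distance at least $3$.

Let $A,B\in Q$ be non-collinear. They are the images under some $\rho\in H$ of two members $J_1,J_2$ of a Grassmann line $L$. Put $T=\rho L$.
\begin{itemize}
\item If $C\in Q\setminus T$, then $\rho^{-1}C$ lies in $\N_2(J_1,J_2)\setminus L$. So it is collinear with a unique member of $L$ and lies in a quad with $L$, and $(J_1,J_2,\rho^{-1}C)$ is simple. Hence $(A,B,C)$ is simple. As $\{A,B\}^\perp$ contains no collinear pair, $C^\perp$ meets it in exactly one point.
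\item If $C\in T$, then $\N_2(A,B)\subseteq\N_2(C)$, because the same holds on $L$. This forces $C\in Q$ and $\{A,B\}^\perp\subseteq C^\perp$.
\end{itemize}
So every $C^\perp$ meets $\{A,B\}^\perp$, in one or all of its points. Consequently $\{X,X'\}^\pp=\{A,B\}^\perp$ for all distinct $X,X'\in\{A,B\}^\perp$. Any two non-collinear points of $Q$ lie in such a set, so Lemma~\ref{veblen} applies to $Q$. Hence $Q$ is symplectic and $\Delta$ is parabolic.

It remains to exclude $\Gamma=\Gamma_{n-1,n-1;k}=\Gamma_{n-1,n-1;k,n-1}$ for $0\leq k\leq n-2$. Take $X\in\{A,B\}^\perp$. All members of $T$ are collinear with $X$, and they differ from $X$ because they are also collinear with the other points of $\{A,B\}^\perp$. In an apartment we find a generator $I$ whose gate in $Q$ is $X$, with $d(I,X)=n-2-k$. Then $T\subseteq\N(I)$, so $L\subseteq\N(\rho^{-1}I)$. This is impossible, since no generator is equidistant from all members of $L$.

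So $H$ is induced by automorphisms of $\Delta^b$ for all graphs other than those of Examples~\ref{parabolic} and~\ref{symplectic}, and in particular whenever $\Delta$ is hyperbolic. The group in Example~\ref{symplectic} was determined there. The group in Example~\ref{parabolic} is given by the hyperbolic case, applied to $\Delta'$, and the next subsection.

\subsection{Automorphisms that permute types}

Let $\Delta$ be hyperbolic. An automorphism $\theta$ of $\Delta^b$ induces an element of $H$ if and only if it fixes the types $i,j$ and permutes the $G$-orbits of edges. A duality is a collineation of $\Delta$ that changes only the types of generators, which gives the items (a).

Any other $\theta\notin G$ requires $n=4$, and either $\theta$ is a $t$-duality and $i,j\in\{1,t\}$, or $\theta$ is a triality and $i=j=1$. If $t\in\{i,j\}$, then $G$ has three orbits on $\Omega_i\times\Omega_j$. Their Weyl distances have different lengths, so $\theta$ fixes each. If $i=j=1$, there are seven orbits. Those with $(k,\ell)=(0,1),(-1,3'),(-1,3'')$ consist of the non-collinear pairs incident with a common vertex of type $0,3',3''$ respectively, and $\theta$ permutes them as it permutes these types. The other four, $(1,1),(0,2),(-1,2),(-1,1)$, lie at distances $0,1,2,3$ in $\Gr_1$ and are fixed. Every nontrivial incidence graph separates $(0,1)$ from $(-1,3')$ and $(-1,3'')$. This gives the remaining items.

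\subsection{Automorphisms that interchange the classes}

As $\Gamma$ is connected, $H$ has index at most $2$ in $\Aut(\Gamma)$. If $i=j$, the exchange of the two copies is an automorphism, unless adjacency is not symmetric. That can only happen for a Weyl graph of a hyperbolic quadric with $|i|<|\ell|=n-1$, where $I^J$ and $J^I$ may have different types. Then we compose the exchange with a duality. If $i\neq j$ and an automorphism of $\Delta^b$ interchanges $i$ and $j$, then it preserves $\Gamma$. Indeed, either both classes consist of generators and it is a duality, or $n=4$ and $\Gamma$ is given by incidence or non-incidence.

Conversely, let $i\neq j$ and let $\rho\in\Aut(\Gamma)$ interchange the classes. Then $\rho$ normalises $H$, and $H$ consists of automorphisms of $\Delta^b$. If $\Delta$ is finite, then $\rho$ normalises the socle $G_0$ of $H$, so it is induced by an automorphism of $\Delta^b$.

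Let $\Delta$ be infinite. The collinear pairs of $\Omega_i$ form an $H$-orbit, which $\rho$ maps onto an $H$-orbit $R'$ of pairs of $\Omega_j$. If $R'$ is the set of collinear pairs, Lemma~\ref{types} finishes the proof. Otherwise $R'$ contains no collinear pair. Let $L\subseteq\Omega_i$ be a Grassmann line. It is stabilised by the stabiliser in $H$ of any two of its members, so $T=\rho L$ satisfies the hypothesis of Lemma~\ref{shape}. Take distinct $A,C,D\in T$, and a Grassmann line through $A$ whose members contain $S$. All but at most two of its members are opposite both $C$ and $D$ in $\Res(S)$; let $J\neq A$ be one of them. Then $(J,C),(J,D)\in R'$ and $(J,A)\notin R'$. So $\rho^{-1}J$ is collinear with two members of $L$, but neither collinear with nor equal to a third. This is impossible.

This completes the proofs of Main Theorems~\ref{main1} and~\ref{main2}.\hfill$\blacksquare$

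\end{document}
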